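\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Stress concentration for arbitrary norms]{Stress concentration in nonlinear perfect conductivity problems with an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
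\keywords{Gradient blow-up, Finsler $p$-Laplacian, crystalline norm, perfect conductor}
\subjclass{Primary: 35B44, 35J92; Secondary: 35B50, 35J25, 78A48.}

\begin{abstract}
We find the exact leading term of the maximal gradient between two nearly touching perfect conductors in a medium governed by the Finsler $p$-Laplacian, for $1<p<\infty$ and $N\geq 2$. The norm is arbitrary: it need not be differentiable or strictly convex. The inclusions may be Wulff shapes or any $C^{1,\alpha}$ domains, and nothing is assumed on the contact set or on the order of contact. For Wulff shapes, including crystals that meet at corners or edges, the leading term is computed from the volume of their overlap. The critical exponent $(N+1)/2$ of the smooth theory can then be replaced by any number in $(1,N]$.
\end{abstract}
\maketitle

\section{Introduction}

In a composite material the stress may become very large in the thin region between two neighbouring inclusions, and this is where failure is expected to start. The mathematical study of this effect goes back to the computations of Babu\v{s}ka et al.\ \cite{BASL}. For smooth inclusions of finite positive conductivity in a linear medium, the gradient of the potential is bounded independently of their distance $\delta$ \cite{LV}. For strictly convex perfect conductors it may blow up, with rate $\delta^{-1/2}$ for $N=2$, $(\delta|\ln\delta|)^{-1}$ for $N=3$ and $\delta^{-1}$ for $N\geq4$; see \cite{AKL,BLY}, and \cite{SW} for more general contacts.

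Gorb and Novikov \cite{GN} began the study of perfect conductors in a medium governed by the $p$-Laplacian. Ciraolo and Sciammetta \cite{CS1,CS2} considered anisotropic media described by a norm $H$, that is, the problem
\begin{equation}\label{pb}
\begin{cases}
\dive\big(H^{p-1}(\nabla u_\delta)\nabla_\xi H(\nabla u_\delta)\big)=0 & \text{in }\Omega_\delta=\Omega\setminus(D^1_\delta\cup D^2_\delta),\\
u_\delta=\UU^i_\delta & \text{on } D^i_\delta,\ i=1,2,\\
\displaystyle\int_{\partial D^i_\delta}H^{p-1}(\nabla u_\delta)\nabla_\xi H(\nabla u_\delta)\cdot\nu\,ds=0 & i=1,2,\\
u_\delta=\varphi & \text{on }\partial\Omega,
\end{cases}
\end{equation}
in which the constants $\UU^i_\delta$ are unknown. For two Wulff shapes of a smooth elliptic norm and $1<p\leq N$, the main theorem of \cite{CS2} bounds $\|H(\nabla u_\delta)\|_{L^\infty}^{p-1}$ from both sides. The rate is $\delta^{-(N-1)/2}$, $\delta^{1-p}|\ln\delta|^{-1}$ or $\delta^{1-p}$, according as $p$ is larger than, equal to or smaller than $(N+1)/2$.

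For the Euclidean norm, Dong, Yang and Zhu \cite{DYZ} found the exact leading term at a nondegenerate quadratic contact, for all $p>1$. They also observed that for $p<(N+1)/2$ the two potentials need not merge in the limit, so that in this range the leading coefficient is a difference of potentials rather than the flux used in \cite{CS2}. Dong and Xu \cite{DX} treated partially flat inclusions, and $C^{1,\gamma}$ inclusions with a gap comparable to $\delta+|x'|^{1+\gamma}$. The strongest anisotropic result is due to H.~Li, P.~Li and P.~Zhang \cite{LLZ}, who obtained the leading term and a pointwise expansion of the gradient for all $p>1$. They assume that $H$ is $C^3$ away from the origin, that $H^2$ is uniformly convex, and that the inclusions are convex, of class $C^{2,\gamma}$, and touch at one point with nondegenerate quadratic contact.

These assumptions exclude the crystalline norms, whose Wulff shapes are polytopes, and all the $\ell^q$ norms with $q\neq2$. The aim of this paper is to find the leading term (i) for every norm, and (ii) with no convexity of the inclusions and no condition on their contact.

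Let $N\geq2$ and $1<p<\infty$, let $H$ be any norm on $\R^N$, and let $H_0$ be its dual. Distances are measured with $H_0$, and $B_r(x)=\{y:H_0(y-x)<r\}$ is the Wulff shape of center $x$ and radius $r$. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain and $\varphi\in C^{1,\alpha}(\R^N)$, with $0<\alpha\leq1$. Let $D^1_0,D^2_0\subset\Omega$ be the closures of two disjoint Lipschitz domains, with \emph{contact set} $Z=D^1_0\cap D^2_0\neq\emptyset$. For small $\delta>0$ the inclusions are translates of these sets,
\begin{equation}\label{translates}
D^i_\delta=D^i_0+y^i_\delta,\qquad H_0(y^i_\delta)\leq K\delta,\qquad \dist(D^1_\delta,D^2_\delta)=\delta,
\end{equation}
with $K$ fixed. Some regularity is needed for the gradient to be bounded when $\delta$ is fixed. We assume that there are $R>0$ and a nondecreasing function $\omega\geq0$ with
\begin{equation}\label{dini}
\int_0^R\frac{\sqrt{\omega(r)}}{r}\,dr<\infty
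\end{equation}
such that, for $i=1,2$, every $z\in\partial D^i_0$ and every $r\in(0,R]$,
\begin{equation}\label{W}
\text{there is $y$ with }\ B_r(y)\subset D^i_0\ \text{ and }\ H_0(z-y)\leq r+r\,\omega(r).
\end{equation}
Wulff shapes satisfy \eqref{W} with $\omega\equiv0$, even if they have corners. Every $C^{1,\alpha}$ domain satisfies it with $\omega(r)=Cr^\alpha$, whatever the norm (see Section~\ref{sec_prelim}). The square root in \eqref{dini} is needed for nonsmooth norms (Remark~\ref{rem_sharp}).

Since $H$ may not be differentiable, we understand \eqref{pb} variationally: $u_\delta$ minimizes $\int_\Omega H(\nabla v)^p\,dx$ among the functions $v\in\varphi+W^{1,p}_0(\Omega)$ which are constant on each inclusion. There are two limit problems. We denote by $u_0$ the minimizer among the functions which take one constant value $\UU_0$ on $D^1_0\cup D^2_0$, and by $\hat u$ the minimizer among those which are a.e.\ constant on each $D^i_0$. All these minimizers are unique (Theorem~\ref{thm_exist}). We write
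$$
t_\delta=\UU^1_\delta-\UU^2_\delta,\qquad \hat t=\hat u|_{D^1_0}-\hat u|_{D^2_0},
$$
and we let $\RR_0$ be the flux of $u_0$ through $\partial D^1_0$, which in the smooth case is
$$
\RR_0=\int_{\partial D^1_0}H^{p-1}(\nabla u_0)\nabla_\xi H(\nabla u_0)\cdot\nu\,ds .
$$
Lemma~\ref{lem_flux} gives a meaning to $\RR_0$ for every norm. Finally, we set
$$
d^i_\delta=\dist(\cdot,D^i_\delta),\qquad \rho_\delta=d^1_\delta+d^2_\delta,\qquad \II=\int_\Omega\rho_0^{-p}\,dx\in(0,\infty],
$$
and we introduce the capacity of the pair of inclusions,
$$
\CC_\delta=\min\Big\{\int_\Omega H(\nabla v)^p\,dx:\ v\in W^{1,p}(\Omega),\ v=1\text{ on }D^1_\delta,\ v=0\text{ on }D^2_\delta\Big\}.
$$
We write $f\sim g$ when $f/g\to1$. Our main result reads as follows.

\begin{theorem}\label{thm_main}
Let $H$ be any norm and $1<p<\infty$. If $\RR_0=0$ or $\HH(Z)>0$, then $\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}$ remains bounded as $\delta\to0^+$. In all other cases it tends to infinity, and
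\begin{equation}\label{main}
\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}^{p-1}\sim
\begin{cases}
\dfrac{|\RR_0|}{\delta^{p-1}\,\CC_\delta} & \text{if }\II=\infty,\\[3mm]
\dfrac{|\hat t|^{p-1}}{\delta^{p-1}} & \text{if }\II<\infty,
\end{cases}
\end{equation}
where $\hat t\neq0$ in the second case.
\end{theorem}

The capacity is always comparable to $\int_\Omega(\delta+\rho_0)^{-p}dx$ (Lemma~\ref{lem_cap}). The next theorem computes it exactly for the two main classes of inclusions. For Wulff shapes we choose the origin so that
\begin{equation}\label{wulff}
D^1_0=\overline{B}_{R_1}(-R_1\hat P),\quad D^2_0=\overline{B}_{R_2}(R_2\hat P),\quad H_0(\hat P)=1,
\end{equation}
and we separate them along the line of centers: $y^2_\delta-y^1_\delta=\delta\hat P$. We denote by
$$
\VV(s)=\big|D^1_0\cap(D^2_0-s\hat P)\big|
$$
the volume of their overlap when they are pushed into each other by $s\geq0$.

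\begin{theorem}\label{thm_cap}
Let $H$ be any norm and $1<p<\infty$.
\begin{itemize}
\item[(i)] If both inclusions are of class $C^1$ near $Z$ and $\II=\infty$, then
$$
\CC_\delta\sim\int_{\Omega_\delta}\rho_\delta^{-p}\,dx .
$$
\item[(ii)] For the Wulff shapes \eqref{wulff}, we have $\II=\infty$ if and only if $\int_0^1\VV(s)s^{-p-1}ds=\infty$, and in this case
$$
\CC_\delta\sim\JJ(\delta):=p(p-1)\int_0^\infty\frac{\VV(s)}{(\delta+s)^{p+1}}\,ds .
$$
\end{itemize}
\end{theorem}

If $\VV$ behaves like a power, we obtain a statement of the same form as that of \cite{CS2}.

\begin{corollary}\label{cor}
Consider the Wulff shapes \eqref{wulff}. Assume that $\RR_0\neq0$ and that $\VV(s)\sim\beta s^m/\Gamma(m+1)$ as $s\to0^+$, with $\beta>0$ and $m>1$. Then
$$
\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}^{p-1}\sim
\begin{cases}
\dfrac{\Gamma(p-1)\,|\RR_0|}{\beta\,\Gamma(p-m)}\ \dfrac1{\delta^{m-1}} & p>m,\\[3mm]
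\dfrac{\Gamma(p-1)\,|\RR_0|}{\beta}\ \dfrac1{\delta^{p-1}|\ln\delta|} & p=m,\\[3mm]
|\hat t|^{p-1}\ \dfrac1{\delta^{p-1}} & 1<p<m.
\end{cases}
$$
\end{corollary}

Here are three examples, which are checked at the end of Section~\ref{sec_cap}.
\begin{itemize}
\item[(a)] Let $H_0$ be twice differentiable at $\hat P$, let $\nu$ be the Euclidean unit normal to $\partial B_1(0)$ at $\hat P$, and assume that the restriction $\mathcal Q$ of $\nabla^2H_0(\hat P)$ to $\nu^\perp$ is positive definite. Then
$$
m=\frac{N+1}2,\qquad \beta=\frac{H(\nu)}{\sqrt{\det\mathcal Q}}\Big(\frac{2\pi R_1R_2}{R_1+R_2}\Big)^{\frac{N-1}2}.
$$
This gives the constant of \cite[Corollary 1.6]{LLZ}, under an assumption on the norm in one direction only.
\item[(b)] If $H_0$ is the $\ell^q$ norm, $1\leq q<\infty$, and $\hat P=e_N$, then
$$
m=1+\frac{N-1}q,\qquad \beta=\Big(2\,\Gamma\big(1+\tfrac1q\big)\Big)^{N-1}\Big(\frac{q}{R_1^{1-q}+R_2^{1-q}}\Big)^{\frac{N-1}q}.
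$$
Thus every $m\in(1,N]$ occurs as a critical exponent.
\item[(c)] Let $H_0$ be the $\ell^\infty$ norm, with $|\hat P_j|=1$ for $j\leq m$ and $|\hat P_j|<1$ for $j>m$. Then two cubes meet along a set of dimension $N-m$, and
$$
\beta=m!\prod_{j>m}\min\big\{2R_1,\,2R_2,\,(R_1+R_2)(1-|\hat P_j|)\big\}.
$$
\end{itemize}

Our results concern the maximum of $H(\nabla u_\delta)$. We do not obtain pointwise expansions of the vector $\nabla u_\delta$, such as those proved for smooth norms in \cite{DYZ,DX,LLZ}.

The arguments of \cite{CS2,DYZ,DX,LLZ} use the $C^{1,\alpha}$ regularity of solutions, which is false for general norms. We never differentiate the equation. Like \cite{GN,CS2} we use radial barriers, but we apply them at all scales. Combined with the classical Haar--Rad\'o comparison of a solution with its translates, they show that the Lipschitz constant of $u_\delta$ is $|t_\delta|/\delta$ to leading order. (For a single conductor with $\omega\equiv0$, the Lipschitz continuity of crystalline capacitary potentials was proved in \cite{CMS}.) As in \cite{GN,CS2,DYZ}, $t_\delta$ is then determined by a balance of fluxes. Here the balance is obtained by testing the equation with a truncation of $u_\delta$ and with the capacitary potential, so that no description of $\nabla u_\delta$ in the neck is needed. The capacity is computed by filling the neck with parallel segments, an idea that goes back to Keller \cite{Ke}; the oblique direction suited to a smooth norm appears in \cite{LLZ}. The new point is that, between Wulff shapes, segments parallel to $\hat P$ are almost shortest paths even at a corner, where the neck is not thin.

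The paper is organized in five further sections. Section~\ref{sec_prelim} collects the facts on norms, minimizers and the neck that we need, and Section~\ref{sec_max} contains the maximum principles. In Section~\ref{sec_grad} we estimate the gradient in terms of $t_\delta$. Theorems~\ref{thm_main} and~\ref{thm_cap} are proved in Sections~\ref{sec_main} and~\ref{sec_cap}.

\section{Preliminaries}\label{sec_prelim}

The letters $c,C$ denote positive constants independent of $\delta$, and $\delta$ is always small. Decreasing $R$, we may assume that $\omega\leq1$ and $\dist(D^i_0,\partial\Omega)>10R$. We fix $\psi\in C_c^\infty(\Omega)$ with $\psi=1$ within distance $5R$ of $D^1_0\cup D^2_0$. When a statement includes $\delta=0$ it refers to $u_0$, with $\UU^1_0=\UU^2_0=\UU_0$ and $t_0=0$.

\subsection{About norms in $\R^N$}
Let $F=H^p/p$, and let $F^*=H_0^{p'}/p'$ be its convex conjugate. By the equality case in Young's inequality,
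\begin{equation}\label{subdiff}
\sigma\in\partial F(\xi)\iff H_0(\sigma)=H(\xi)^{p-1}\ \text{ and }\ \sigma\cdot\xi=H(\xi)^p .
\end{equation}
In particular $\partial F(0)=\{0\}$. If $\sigma\in\partial F(\xi)$ and $\tau\in\partial F(\xi')$, then $\sigma\cdot\xi'\leq H(\xi)^{p-1}H(\xi')$ and $\tau\cdot\xi\leq H(\xi')^{p-1}H(\xi)$. Therefore
\begin{equation}\label{mono}
(\sigma-\tau)\cdot(\xi-\xi')\geq\big(H(\xi)^{p-1}-H(\xi')^{p-1}\big)\big(H(\xi)-H(\xi')\big)\geq0,
\end{equation}
and the left-hand side vanishes only if
\begin{equation}\label{equality}
H(\xi)=H(\xi')\quad\text{and}\quad\tau\cdot(\xi-\xi')=0 .
\end{equation}

A \emph{stress} of $v\in W^{1,p}_{loc}(E)$ is a measurable field $\sigma$ with $\sigma\in\partial F(\nabla v)$ a.e. We call $v$ a \emph{solution} in the open set $E$ if it has a stress with $\dive\sigma=0$ in the sense of distributions, and a \emph{subsolution} if it has one with $\dive\sigma\geq0$. Solutions are preserved by translations and by $v\mapsto av+b$, for $a,b\in\R$.

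Let $\kappa=(N-1)/(p-1)$. For $r>0$ the function
\begin{equation}\label{radial}
x\mapsto\phi_r\big(H_0(x-y)-r\big),\qquad\phi_r(s)=\int_0^s(1+\lambda/r)^{-\kappa}\,d\lambda,
\end{equation}
is a solution in $\R^N\setminus\{y\}$. Indeed $H(\nabla H_0(x))=1$ and $x\cdot\nabla H_0(x)=H_0(x)$ a.e., so by \eqref{subdiff} the divergence-free field $r^{N-1}(x-y)/H_0(x-y)^N$ is a stress.

Let us check \eqref{W} for a bounded $C^1$ domain whose normal has modulus of continuity $\omega_0$. Let $\nu$ be the outward normal at $z$, and choose $e$ with $H_0(e)=1$ and $e\cdot\nu=H(\nu)$. Put $y=z-(r+r\omega(r))e$. Every $x\in B_r(y)$ satisfies $(x-z)\cdot\nu\leq-r\omega(r)H(\nu)$ and $|x-z|\leq Cr$. Hence $B_r(y)$ lies in the domain for small $r$, if $\omega(r)=C'\omega_0(C'r)$ with $C'$ large.

\subsection{Existence and uniqueness}
Uniqueness without strict convexity is known from the theory of $p$-harmonic functions on metric spaces (see \cite{Ch,BB}). The following form of the argument also applies to floating potentials.

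\begin{lemma}\label{lem_key}
Let $u,v\in W^{1,p}(E)$ have stresses $\sigma,\tau$, and let $w=(u-v)_+$. Assume that $\int_E\sigma\cdot\nabla w\leq0$, and that $\int_E\tau\cdot\nabla\phi=0$ for $\phi=w$ and for $\phi=\min\{w,1\}\arctan v$. Then $\nabla w=0$ a.e.
\end{lemma}

\begin{proof}
We have $\int_E(\sigma-\tau)\cdot\nabla w\leq0$. By \eqref{mono} and \eqref{equality}, $H(\nabla u)=H(\nabla v)$ and $\tau\cdot\nabla w=0$ a.e.\ in $\{w>0\}$. The second test function then gives
$$
\int_E\frac{\min\{w,1\}}{1+v^2}\,H(\nabla v)^p\,dx=0 .
$$
Hence $\nabla v=0$, and so $\nabla u=0$, a.e.\ in $\{w>0\}$.
\end{proof}

For $\delta>0$ let $V_\delta$ be the space of functions in $W^{1,p}_0(\Omega)$ which are a.e.\ constant on each $D^i_\delta$. Let $\hat V$ be the same space for $\delta=0$, and let $V_0\subset\hat V$ consist of the functions for which the two constants agree. Set $\bar\varphi=(1-\psi)\varphi$.

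\begin{theorem}\label{thm_exist}
Let $V$ be one of the spaces $V_\delta$, $V_0$, $\hat V$. Then $\int_\Omega F(\nabla v)\,dx$ has exactly one minimizer in $\bar\varphi+V$. A function of this class is the minimizer if and only if it has a stress $\sigma$ with
\begin{equation}\label{EL}
\int_\Omega\sigma\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in V .
\end{equation}
\end{theorem}

\begin{proof}
Existence follows from the direct method. The functional $G\mapsto\int_\Omega F(G)\,dx$ is convex and continuous on $L^p(\Omega;\R^N)$, and its subdifferential at $G$ consists of the measurable selections of $\partial F(G)$. The characterization \eqref{EL} is thus the sum rule for subdifferentials \cite[Ch.~I, Prop.~5.6]{ET}. If $u,v$ are two minimizers, both test functions in Lemma~\ref{lem_key} belong to $V$. Hence $u\leq v$, and by symmetry $u=v$.
\end{proof}

A stress satisfying \eqref{EL} will be called an \emph{equilibrium stress}. It need not be unique. We fix one, $\sigma_\delta$, for each $u_\delta$. Comparison with $\bar\varphi$ shows that
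\begin{equation}\label{energy}
|t_\delta|^p\,\CC_\delta\leq\int_\Omega H(\nabla u_\delta)^p\,dx\leq C\qquad(\delta>0).
\end{equation}

By Hardy's inequality in the Lipschitz sets $\Omega\setminus D^i_\delta$, a function in $W^{1,p}_0(\Omega)$ which vanishes a.e.\ on both inclusions belongs to $W^{1,p}_0(\Omega_\delta)$, also when $\delta=0$. In particular $\R\psi+C^\infty_c(\Omega_0)$ is dense in $V_0$. Moreover, for $\delta\geq0$, the function $u_\delta$ is a quasiminimizer of $\int|\nabla v|^p$ in $\Omega_\delta$ with Lipschitz boundary values. Such functions are continuous in the interior and at all boundary points where the complement has positive lower density (see \cite[Ch.~7]{Gi} and \cite{Zi}). Hence $u_\delta\in C(\overline\Omega)$.

\subsection{The neck}
The sets $\{\rho_0<s\}$ play the role of the neck. From \eqref{translates} we have $\rho_\delta\geq\delta$ and $|\rho_\delta-\rho_0|\leq2K\delta$, so that
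\begin{equation}\label{rho}
c(\delta+\rho_0)\leq\rho_\delta\leq C(\delta+\rho_0).
\end{equation}
The function $\chi_\delta=d^2_\delta/\rho_\delta$, defined outside $Z$ if $\delta=0$, equals $1$ on $D^1_\delta$ and $0$ on $D^2_\delta$. Since $\nabla\chi_\delta=(d^1_\delta\nabla d^2_\delta-d^2_\delta\nabla d^1_\delta)/\rho_\delta^2$, we have
\begin{equation}\label{chi}
H(\nabla\chi_\delta)\leq1/\rho_\delta\leq C/\rho_0 .
\end{equation}
Since $d^i_\delta$ is a translate of $d^i_0$, we also have $\chi_\delta\to\chi_0$ and $\nabla\chi_\delta\to\nabla\chi_0$ in measure on $\Omega$.

Every point $x$ lies within distance $\rho_\delta(x)$ of both $\partial D^1_\delta$ and $\partial D^2_\delta$. (If $x$ is inside one inclusion, a shortest segment to the other one meets its boundary.) So if $0<\rho_\delta(x)\leq r\leq R$, then by \eqref{W} the set $B_{4r}(x)\subset\Omega$ contains a Wulff shape of radius $r$ in each inclusion. Poincar\'e's inequality then gives
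\begin{equation}\label{poincare}
\big|v|_{D^1_\delta}-v|_{D^2_\delta}\big|\leq Cr\fint_{B_{4r}(x)}|\nabla v|\,dy
\end{equation}
for every $v\in W^{1,p}(\Omega)$ which is constant on each inclusion.

\begin{lemma}\label{lem_volume}
The ratio $|\Omega\cap\{\rho_0<s\}|/s$ is bounded. As $s\to0^+$, it tends to zero if $\HH(Z)=0$, and it stays away from zero otherwise. In all cases
\begin{equation}\label{es}
\vartheta(s):=s^{-1}\,\big|\Omega_0\cap\{\rho_0<2s\}\big|\to0\qquad\text{as }s\to0^+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $s\leq R$. If $\rho_0(x)<s$, then $\partial D^1_0\cap B_{2s}(x)$ has area at least $cs^{N-1}$ and is contained in $S_s=\partial D^1_0\cap\{d^2_0<3s\}$. By Fubini's theorem, for every measurable set $A$,
$$
s^{-1}\big|A\cap\{\rho_0<s\}\big|\leq C\int_{S_s}s^{-N}|A\cap B_{2s}(z)|\,d\HH(z).
$$
The sets $S_s$ decrease to $Z$, so $A=\Omega$ gives the two upper bounds. At $\HH$-a.e.\ point of $Z$ both inclusions have density $1/2$, and hence $\Omega_0$ has density zero. Taking $A=\Omega_0$, we obtain \eqref{es} by dominated convergence. Finally,
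\[
\HH(Z)\,|B_{s/2}|=\int\HH\big(Z\cap B_{s/2}(x)\big)\,dx\leq Cs^{N-1}|\{\rho_0<s\}| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_cap}
We have
\begin{equation}\label{cap_bounds}
c\int_\Omega(\delta+\rho_0)^{-p}\,dx\leq\CC_\delta\leq\int_{\Omega_\delta}\rho_\delta^{-p}\,dx\leq C\int_\Omega(\delta+\rho_0)^{-p}\,dx .
\end{equation}
In particular $\CC_\delta\to\infty$ if $\II=\infty$, and $\CC_\delta$ is bounded otherwise. Moreover $\delta^{p-1}\CC_\delta\to0$ if $\HH(Z)=0$, and $\delta^{p-1}\CC_\delta\geq c$ otherwise.
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{chi} and \eqref{rho}. Let $v$ be admissible for $\CC_\delta$. By \eqref{poincare} with $r=\rho_\delta(x)$, the maximal function of $|\nabla v|1_\Omega$ is at least $c/\rho_\delta$ on $\{\rho_\delta\leq R\}$. The Hardy--Littlewood theorem gives $\int_{\{\rho_\delta\leq R\}}\rho_\delta^{-p}\leq C\CC_\delta$. Since $|\{\rho_\delta\leq R\}|\geq c$, the lower bound follows. The last assertion follows from Lemma~\ref{lem_volume} and the identity
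\[
\delta^{p-1}\int_\Omega(\delta+\rho_0)^{-p}\,dx=p\int_0^\infty\frac{|\Omega\cap\{\rho_0<\delta\lambda\}|}{\delta\lambda}\,\frac{\lambda\,d\lambda}{(1+\lambda)^{p+1}} .\qedhere
\]
\end{proof}

\section{Maximum principles}\label{sec_max}

We need a comparison principle, a description of the truncations of $u_\delta$, and a maximum principle for $H(\nabla u_\delta)$.

\begin{lemma}\label{lem_comp}
Let $E$ be a bounded open set and $u,v\in C(\overline E)$. If $u$ is a subsolution in $E$, $v$ is a solution in $E$ and $u\leq v$ on $\partial E$, then $u\leq v$ in $E$. Moreover $|u_\delta|\leq\max_{\partial\Omega}|\varphi|$ for all $\delta\geq0$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ the function $(u-\varepsilon-v)_+$ has compact support in $E$, so it vanishes by Lemma~\ref{lem_key}. Truncating $u_\delta$ at the levels $\pm\max_{\partial\Omega}|\varphi|$ preserves the constraints and does not increase the energy. Hence the last claim follows from uniqueness.
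\end{proof}

\begin{lemma}\label{lem_trunc}
Let $\delta\geq0$ and $k\in\R$. Let $\eta\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ vanish on each inclusion on which $u_\delta>k$. Then
\begin{equation}\label{kato}
-\int_{\{u_\delta>k\}}\sigma_\delta\cdot\nabla\eta\,dx=\lim_{\varepsilon\to0^+}\frac1\varepsilon\int_{\{k<u_\delta<k+\varepsilon\}}\eta\,H(\nabla u_\delta)^p\,dx .
\end{equation}
In particular $(u_\delta-k)_+$ is a subsolution in $\Omega_\delta$, and in the whole of $\Omega$ if $k\geq\max_i\UU^i_\delta$. The corresponding statements hold for $-u_\delta$.
\end{lemma}

\begin{proof}
Use $\eta\min\{(u_\delta-k)_+/\varepsilon,1\}\in V_\delta$ in \eqref{EL} and let $\varepsilon\to0^+$. The field $\sigma_\delta1_{\{u_\delta>k\}}$ is a stress of $(u_\delta-k)_+$, and the right-hand side of \eqref{kato} is nonnegative if $\eta\geq0$.
\end{proof}

\begin{lemma}\label{lem_HR}
Let $\delta\geq0$. If $|u_\delta(x)-u_\delta(z)|\leq LH_0(x-z)$ for all $z\in\partial\Omega_\delta$ and $x\in\overline\Omega$, then $H(\nabla u_\delta)\leq L$ a.e.\ in $\Omega$.
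\end{lemma}

\begin{proof}
For $h\in\R^N$, apply Lemma~\ref{lem_comp} in $E=\Omega_\delta\cap(\Omega_\delta-h)$ to the solutions $u_\delta(\cdot+h)$ and $u_\delta+LH_0(h)$. If $x\in\partial E$, then $x$ or $x+h$ lies on $\partial\Omega_\delta$, so the two functions are ordered on $\partial E$. It follows that $\nabla u_\delta\cdot h\leq LH_0(h)$ a.e., for every $h$.
\end{proof}

\section{Bounds for the gradient}\label{sec_grad}

By Lemma~\ref{lem_HR} it is enough to control the growth of $u_\delta$ away from $\partial\Omega_\delta$. We begin with the inclusions, where we need a constant close to $1$ at small scales. For $0<s\leq R$ set
$$
\omega_*(s)=\sum_{j\geq0}\omega\big(2^{-j/2}\sqrt{sR}\big)^{1/2}.
$$
By \eqref{dini}, $\omega_*$ is bounded and $\omega_*(s)\to0$ as $s\to0^+$.

\begin{lemma}\label{lem_growth}
Let $D$ be one of the inclusions and $d=\dist(\cdot,D)$. Let $0<d(x_0)<s\leq r\leq R$ and $E=\{d<s\}\cap B_{20r}(x_0)$. Assume that $v\in C(\overline\Omega)$ vanishes on $D$, is a subsolution in $E\setminus D$, and satisfies $0\leq v\leq M$ in $E$. Then
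$$
v(x_0)\leq M\,\frac{d(x_0)}s\,\exp\Big(C\sqrt{s/r}+C\omega_*(s)\Big),
$$
where $C$ depends only on $N$ and $p$.
\end{lemma}

\begin{proof}
For $j\geq0$ put
$$
s_j=2^{-j}s,\qquad\theta_j=\sqrt{s_j/r}+\omega\big(\sqrt{s_jR}\big)^{1/2},\qquad r_j=s_j/\theta_j .
$$
Then $r_j\leq\sqrt{s_jr}\leq2^{-j/2}r$. In particular $\omega(r_j)\leq\theta_j^2$, that is, $r_j\omega(r_j)\leq\theta_js_j$. Let $b_j=20\cdot2^{-j/2}r$, $E_j=\{d<s_j\}\cap B_{b_j}(x_0)$ and $M_j=\sup_{E_j}v$.

Take $x\in B_{b_{j+1}}(x_0)$ with $0<d(x)<s_j$. Applying \eqref{W} at a point of $D$ nearest to $x$, we find $B_{r_j}(y)\subset D$ with
$$
H_0(x-y)-r_j\leq d(x)+r_j\omega(r_j).
$$
Since $3r_j+2s_j\leq5\cdot2^{-j/2}r\leq b_j-b_{j+1}$, we have $B_{r_j+s_j}(y)\subset E_j$. By comparison with the solution \eqref{radial},
$$
v\leq M_j\,\frac{\phi_{r_j}(H_0(\cdot-y)-r_j)}{\phi_{r_j}(s_j)}\qquad\text{in }B_{r_j+s_j}(y)\setminus D .
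$$
Now $\phi_{r_j}(\lambda)\leq\lambda$ for $\lambda\geq0$, and $\phi_{r_j}(s_j)\geq s_j(1+\theta_j)^{-\kappa}$. Therefore
\begin{equation}\label{step}
v(x)\leq M_j\Big(\frac{d(x)}{s_j}+\theta_j\Big)(1+\theta_j)^\kappa .
\end{equation}
This also holds if $x\notin B_{r_j+s_j}(y)$, since the right-hand side is then at least $M_j$.

From \eqref{step} we get $M_{j+1}/s_{j+1}\leq(1+2\theta_j)^{\kappa+1}M_j/s_j$. Let $n$ be such that $s_{n+1}\leq d(x_0)<s_n$. Using \eqref{step} once more, with $j=n$ and $x=x_0$, we obtain
$$
v(x_0)\leq M\,\frac{d(x_0)}s\prod_{j=0}^n(1+2\theta_j)^{\kappa+1}.
$$
Since $\sum_j\theta_j\leq4\sqrt{s/r}+\omega_*(s)$, the proof is complete.
\end{proof}

\begin{remark}\label{rem_sharp}
Linear growth may fail if $\sqrt\omega$ is replaced in \eqref{dini} by $\omega^\gamma$ with $\gamma>1/2$. In particular it may fail for $C^{1,\mathrm{Dini}}$ inclusions. Let $N=2$ and $H(\xi)=|\xi_1|+|\xi_2|$. For small $s>0$ write $L=\ln(1/s)$ and $l(s)=sL/(p-1)$. Define
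$$
v=s(L+1),\qquad\sigma=L^{p-1}\big(x_1/l(s),1\big)
$$
at the points $(x_1,s)$ with $|x_1|\leq l(s)$, and
$$
v=s(L+1)-\lambda L,\qquad\sigma=L^{p-1}(\pm1,1)
$$
at the points $(\pm(l(s)-\lambda),s-\lambda)$ with $0\leq\lambda\leq s+s/L$. At the latter points $\pm\partial_1v+\partial_2v=L$ and $\pm\partial_1v=\lambda/(s(l'(s)-1))\in[0,L]$. Thus $H(\nabla v)=L$ in both regions, and $\sigma$ is a stress. It is continuous, and divergence-free in each region. So $v$ is a solution with unbounded gradient near the origin. It vanishes on the curve $(\pm(l(s)-s-s/L),-s/L)$, whose normal has modulus of continuity $C|\ln r|^{-2}$.
\end{remark}

On $\partial\Omega$ the data are not constant, and we replace the radial barriers by a comparison of energies.

\begin{lemma}\label{lem_outer}
For $\delta\geq0$ we have $|u_\delta-\varphi|\leq C\dist(\cdot,\partial\Omega)$ in $\Omega$.
\end{lemma}

\begin{proof}
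Write $u=u_\delta$, and let $d$ be the Euclidean distance to $\partial\Omega$. We claim that there are $a_0\geq1$ and $s_0>0$, independent of $\delta$, such that for $a\geq a_0$ and $s\leq s_0$
\begin{equation}\label{claim}
u-\varphi\leq as\ \text{ in }\{d\leq s\}\quad\Longrightarrow\quad u-\varphi\leq a(1+Cs^{\alpha/9})\frac s2\ \text{ in }\{d\leq s/2\}.
\end{equation}
Since $u$ is bounded, iteration of \eqref{claim} gives $u-\varphi\leq Cd$. The lower bound is obtained by changing signs.

Let $0<d(x_0)\leq s/2$. Place the origin at a boundary point nearest to $x_0$, with inner normal $e_N$. Put $\theta=s^{\alpha/9}$, $\xi_0=\nabla\varphi(0)$ and
$$
G=\{x\in\Omega:\ |x|<\theta^{-4}s,\ d(x)<s\}.
$$
Since $(\theta^{-4}s)^{1+\alpha}\leq\theta s$, on $\overline G$ we have
\begin{equation}\label{flat}
|d(x)-x_N|+|\varphi(x)-\varphi(0)-\xi_0\cdot x|\leq C\theta s .
\end{equation}
For $s_0$ small, $\theta\leq1/6$, $G\subset\Omega_\delta$, and $-s<x_N<2s$ on $\overline G$. Define
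$$
\Psi=\varphi(0)+\xi_0\cdot x+ax_N+a\theta\,\frac{x_N(s-x_N)}s+C_1a\theta s,\qquad\eta=a\theta^4|x| .
$$
By \eqref{flat} we can fix $C_1$ so that $\Psi\geq\varphi+ad$ on $\overline G$. Since $\eta=as$ where $|x|=\theta^{-4}s$, the function $w=u-\Psi-\eta$ is nonpositive on $\partial G$.

We first show that $\Psi$ is a strict supersolution. We have $\nabla\Psi=\xi_0+\lambda(x_N)e_N$, where $\lambda'=-2a\theta/s$ and $a/2\leq\lambda\leq3a/2$ on $(-s,2s)$. If $a_0$ is large, the convex function $n(\lambda)=H(\xi_0+\lambda e_N)$ is comparable to $a$ on $[a/2,3a/2]$, and there its subgradients are at least $(n(\lambda)-n(0))/\lambda\geq H(e_N)/2$. Choose a stress $\tau$ of $\Psi$ which depends only on $x_N$. Its last component is $n^{p-1}$ times a subgradient of $n$, so it increases with $\lambda$ at a rate at least $ca^{p-2}$. Hence, in the sense of distributions,
\begin{equation}\label{strict}
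\dive\tau\leq-c\,a^{p-1}\theta/s\qquad\text{in }\{-s<x_N<2s\}.
\end{equation}

For $k>0$ let $A_k=G\cap\{w>k\}$, $w_k=(w-k)1_{A_k}$ and $I(k)=\int w_k\,dx$. Comparing $u$ with $u-w_k$, we get
\begin{equation}\label{minimal}
\int_{A_k}F(\nabla u)\leq\int_{A_k}F(\nabla\Psi+\nabla\eta)\leq\int_{A_k}F(\nabla\Psi)+Ca^p\theta^4|A_k| .
\end{equation}
On $A_k$, convexity gives $F(\nabla u)\geq F(\nabla\Psi)+\tau\cdot\nabla w_k+\tau\cdot\nabla\eta$. Thus $\int\tau\cdot\nabla w_k\leq Ca^p\theta^4|A_k|$, and \eqref{strict} yields
$$
I(k)\leq Cas\theta^3|A_k| .
$$
From \eqref{minimal} and H\"older's inequality we also have $\int|\nabla w_k|\leq Ca|A_k|$, so that $I(k)\leq Ca|A_k|^{1+1/N}$ by Sobolev's inequality. We combine the two bounds with weights $3/4$ and $1/4$:
$$
I(k)\leq b\,|A_k|^{1+\varepsilon},\qquad b=Ca(s\theta^3)^{3/4},\quad\varepsilon=\frac1{4N}.
$$
We conclude as in \cite[Ch.~2, Lemma~5.1]{LU}. Since $I'(k)=-|A_k|$ a.e., the function $I^{\varepsilon/(1+\varepsilon)}$ decreases at a rate at least $c\,b^{-1/(1+\varepsilon)}$ as long as it is positive. Using $|G|\leq C(\theta^{-4}s)^N$, we find
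$$
\sup_Gw\leq Cb\,|G|^\varepsilon\leq Cas\,\theta^{5/4}.
$$
With \eqref{flat} this gives $u(x_0)-\varphi(x_0)\leq a\,d(x_0)+Cas\theta$, which proves \eqref{claim}.
\end{proof}

\begin{proposition}\label{prop_lip}
The function $u_0$ is Lipschitz continuous in $\Omega$. For $\delta>0$ we have
\begin{equation}\label{lip}
\frac{|t_\delta|}\delta\leq\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}\leq\big(1+C\sqrt\delta+C\omega_*(\delta)\big)\frac{|t_\delta|}\delta+C
\end{equation}
and
\begin{equation}\label{local}
|u_\delta-\UU^i_\delta|\leq C\Big(1+\frac{|t_\delta|}{\rho_\delta}\Big)d^i_\delta\qquad\text{in }\Omega,\ i=1,2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta\geq0$. By Lemma~\ref{lem_trunc}, $(u_\delta-\max_i\UU^i_\delta)_+$ and $(\min_i\UU^i_\delta-u_\delta)_+$ are subsolutions in $\Omega$. They are uniformly bounded and vanish on both inclusions. By Lemma~\ref{lem_growth} with $s=r=R$, they are at most $Cd^i_\delta$. Hence
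\begin{equation}\label{rough}
|u_\delta-\UU^i_\delta|\leq|t_\delta|+Cd^i_\delta\qquad\text{in }\Omega .
\end{equation}
For $\delta=0$, this and Lemmas~\ref{lem_outer} and~\ref{lem_HR} show that $u_0$ is Lipschitz.

Let $\delta>0$. The set $\{0<d^i_\delta<\delta\}$ is contained in $\Omega_\delta$, so there the functions $(u_\delta-\UU^i_\delta)_\pm$ are subsolutions, bounded by $|t_\delta|+C\delta$. Lemma~\ref{lem_growth} with $s=\delta$ and $r=R$ shows that $|u_\delta-\UU^i_\delta|\leq Ld^i_\delta$ on this set, where $L$ is the right-hand side of \eqref{lip}. Where $d^i_\delta\geq\delta$, the same inequality follows from \eqref{rough}. Lemmas~\ref{lem_outer} and~\ref{lem_HR} now give the upper bound in \eqref{lip}. The lower bound holds because $u_\delta$ varies by $|t_\delta|$ along a segment of length $\delta$ in $\Omega$.

To prove \eqref{local} at a point $x$, put $s=\min\{\rho_\delta(x)/100,R\}$. If $d^i_\delta(x)\geq s$, we use \eqref{rough}. Otherwise $B_{20s}(x)$ does not meet the other inclusion, and we apply Lemma~\ref{lem_growth} to $(u_\delta-\UU^i_\delta)_\pm$ with $r=s$ and $M=|t_\delta|+Cs$.
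\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

In view of \eqref{lip}, it remains to determine $t_\delta$. For $0<s\leq R$ we use the cut-off function
$$
\zeta_s=\min\{1,(2-\rho_0/s)_+\}.
$$
Since $\nabla u_0$ is bounded and vanishes outside $\Omega_0$, with $\vartheta$ as in \eqref{es} we have
\begin{equation}\label{cutoff}
\int_\Omega H(\nabla u_0)^{p-1}|\nabla\zeta_s|\,dx\leq C\vartheta(s).
\end{equation}

\begin{lemma}\label{lem_flux}
The distribution $\mu=\dive\sigma_0$ is a signed measure supported in $D^1_0\cup D^2_0$, and it is the same for all equilibrium stresses of $u_0$. We define
$$
\RR_0=\mu(D^1_0).
$$
Moreover $|\mu|(B_r(x))\leq Cr^{N-1}$, $\int\zeta_s\,d|\mu|\leq C\vartheta(s)$, $|\mu|(Z)=0$ and $\mu(D^2_0)=-\RR_0$.
\end{lemma}

\begin{proof}
We have $\sigma_0=0$ a.e.\ in $\{u_0=\UU_0\}$. By Lemma~\ref{lem_trunc}, $\mu=\mu_+-\mu_-$, where
$$
\langle\mu_\pm,\eta\rangle=\mp\int_{\{\pm(u_0-\UU_0)>0\}}\sigma_0\cdot\nabla\eta=\lim_{\varepsilon\to0^+}\frac1\varepsilon\int_{\{0<\pm(u_0-\UU_0)<\varepsilon\}}\eta\,H(\nabla u_0)^p .
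$$
The last expression shows that $\mu_\pm$ are nonnegative measures which do not depend on $\sigma_0$. The middle one shows that $\int\eta\,d|\mu|\leq\int|\sigma_0||\nabla\eta|$ for Lipschitz $\eta\geq0$ with compact support. This gives the two bounds, and $|\mu|(Z)=0$ follows from \eqref{es}. By \eqref{EL}, $\mu$ vanishes in $\Omega_0$ and $\int\psi\,d\mu=0$. Hence $\mu(D^1_0)+\mu(D^2_0)=0$.
\end{proof}

\begin{lemma}\label{lem_conv}
\emph{(i)} If $t_\delta\to0$ along a sequence $\delta\to0^+$, then along a subsequence $\sigma_\delta$ converges weakly in $L^{p'}$ to an equilibrium stress of $u_0$, and $H(\nabla u_\delta)\to H(\nabla u_0)$ in $L^p(\Omega)$.

\emph{(ii)} If $\II<\infty$, then $t_\delta\to\hat t$ as $\delta\to0^+$.
\end{lemma}

\begin{proof}
Let $V=V_0$ in case (i) and $V=\hat V$ in case (ii). By \eqref{energy}, along a subsequence $u_\delta\rightharpoonup u$ in $W^{1,p}$ and $\sigma_\delta\rightharpoonup\sigma$ in $L^{p'}$. On $D^i_0$ we have $u=\lim\UU^i_\delta$, so $u\in\bar\varphi+V$.

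Every function in $\R\psi+C^\infty_c(\Omega_0)$ belongs to $V_\delta$ for small $\delta$. By density, $\sigma$ satisfies \eqref{EL} for $\phi\in V_0$. If $\II<\infty$, the functions $\psi\chi_\delta\in V_\delta$ converge to $\psi\chi_0$ in $W^{1,p}$, by \eqref{chi} and dominated convergence, and $\hat V=V_0+\R\psi\chi_0$. So in both cases $\sigma$ satisfies \eqref{EL} for all $\phi\in V$. It follows that
\begin{equation}\label{minty}
\int_\Omega\sigma_\delta\cdot\nabla u_\delta=\int_\Omega\sigma_\delta\cdot\nabla\bar\varphi\ \longrightarrow\ \int_\Omega\sigma\cdot\nabla\bar\varphi=\int_\Omega\sigma\cdot\nabla u .
\end{equation}
Since $\sigma_\delta\cdot\nabla u_\delta=F(\nabla u_\delta)+F^*(\sigma_\delta)$, lower semicontinuity gives
$$
\int_\Omega\big(F(\nabla u)+F^*(\sigma)-\sigma\cdot\nabla u\big)\,dx\leq0 .
$$
The integrand is nonnegative, so it vanishes and $\sigma\in\partial F(\nabla u)$. By Theorem~\ref{thm_exist}, $u=u_0$ in case (i) and $u=\hat u$ in case (ii). This proves (ii).

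In case (i), \eqref{minty} says that $\|H(\nabla u_\delta)\|_{L^p}\to\|H(\nabla u_0)\|_{L^p}$. By convexity, any weak limit of $H(\nabla u_\delta)$ is at least $H(\nabla u_0)$. Hence it equals $H(\nabla u_0)$, and the convergence is strong.
\end{proof}

The next proposition is the balance of fluxes.

\begin{proposition}\label{prop_balance}
If $t_\delta\to0$ along a sequence $\delta\to0^+$, then along this sequence
$$
\operatorname{sign}(t_\delta)\,|t_\delta|^{p-1}\,\CC_\delta\to\RR_0 .
$$
\end{proposition}

\begin{proof}
It is enough to prove the claim along a subsequence of any given subsequence. We may therefore assume the conclusion of Lemma~\ref{lem_conv}(i) and, replacing $\varphi$ by $-\varphi$ if necessary, that $t=t_\delta\geq0$. Fix $s\leq R$ and write $\zeta=\zeta_s$. We denote by $\mathcal E$ any quantity with $\limsup_{\delta\to0}|\mathcal E|\leq C\vartheta(s)$, where $C$ is independent of $s$. By Lemma~\ref{lem_conv} and \eqref{cutoff},
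\begin{equation}\label{err}
\int_\Omega|\sigma_\delta||\nabla\zeta|\,dx=\mathcal E .
\end{equation}

\emph{Step 1: the flux through the neck.} Let $v\in W^{1,p}(\Omega)$, possibly depending on $\delta$, satisfy
\begin{equation}\label{adm}
0\leq v\leq1,\qquad v=1\text{ on }D^1_\delta,\qquad v=0\text{ on }D^2_\delta .
\end{equation}
The functions $\Theta_\delta=(1-\zeta)\psi\chi_\delta$ converge in $W^{1,p}$ to the Lipschitz function $\Theta_0$. Hence, by Lemma~\ref{lem_flux},
$$
-\int_\Omega\sigma_\delta\cdot\nabla\Theta_\delta\,dx\ \longrightarrow\ \int\Theta_0\,d\mu=\RR_0-\int_{D^1_0}\zeta\,d\mu=\RR_0+\mathcal E .
$$
Using $\zeta v+\Theta_\delta\in V_\delta$ in \eqref{EL}, together with \eqref{err}, we obtain $\int_\Omega\zeta\,\sigma_\delta\cdot\nabla v=\RR_0+\mathcal E$.

Next we apply \eqref{kato}, with $k=\UU^1_\delta$, to the nonnegative functions $\zeta v$ and $\zeta(1-v)$:
$$
\int_{\{u_\delta>\UU^1_\delta\}}\sigma_\delta\cdot\nabla\zeta\leq\int_{\{u_\delta>\UU^1_\delta\}}\sigma_\delta\cdot\nabla(\zeta v)\leq0 .
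$$
By \eqref{err}, the set $\{u_\delta>\UU^1_\delta\}$ therefore contributes only $\mathcal E$ to $\int\zeta\,\sigma_\delta\cdot\nabla v$. The same holds for $\{u_\delta<\UU^2_\delta\}$, and $\sigma_\delta=0$ a.e.\ on level sets. Setting $A=\{\UU^2_\delta<u_\delta<\UU^1_\delta\}$, we conclude that
\begin{equation}\label{star}
\int_A\zeta\,\sigma_\delta\cdot\nabla v\,dx=\RR_0+\mathcal E .
\end{equation}
If $t=0$ along a subsequence, then $A=\emptyset$, and letting $s\to0$ gives $\RR_0=0$, as required. From now on $t>0$.

\emph{Step 2: two choices of $v$.} The truncation $T=\min\{1,(u_\delta-\UU^2_\delta)_+/t\}$ satisfies \eqref{adm}, and $\nabla T=t^{-1}1_A\nabla u_\delta$. So \eqref{star} gives
\begin{equation}\label{J}
J:=t^{p-1}\int_\Omega\zeta\,H(\nabla T)^p\,dx=\RR_0+\mathcal E .
\end{equation}
Now let $v$ be a minimizer for $\CC_\delta$ with $0\leq v\leq1$. By \eqref{star} and Young's inequality,
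$$
\RR_0+\mathcal E\leq t^{p-1}\int_\Omega\zeta\,H(\nabla T)^{p-1}H(\nabla v)\,dx\leq\frac{p-1}p\,J+\frac1p\,t^{p-1}\CC_\delta .
$$
With \eqref{J} this gives $\liminf t^{p-1}\CC_\delta\geq\RR_0-C\vartheta(s)$.

Conversely, $\zeta T+(1-\zeta)\chi_\delta$ is admissible for $\CC_\delta$, and its gradient differs from $\zeta\nabla T$ by at most $C/s$. Since $\zeta^p\leq\zeta$, the triangle inequality yields
$$
\big(t^{p-1}\CC_\delta\big)^{1/p}\leq J^{1/p}+Cs^{-1}t^{(p-1)/p}.
$$
As $t\to0$, we get $\limsup t^{p-1}\CC_\delta\leq\RR_0+C\vartheta(s)$. We conclude by letting $s\to0$.
\end{proof}

If $\RR_0=0$, Proposition~\ref{prop_balance} does not exclude a slower blow-up. This is done by the following lemma.

\begin{lemma}\label{lem_zero}
If $\RR_0=0$, then $|t_\delta|\leq C\delta$.
\end{lemma}

\begin{proof}
We may assume that $t=t_\delta\geq M\delta$, where $M>1$ is a large constant. Let $w=u_\delta-u_0$, $k_i=\UU^i_\delta-\UU_0$ and $\Sigma=\{\rho_\delta<M\delta\}$. On $D^i_\delta$ we have $|w-k_i|\leq C\delta$, because $u_0$ is Lipschitz. On $D^i_0\setminus\Sigma$ we have $|w-k_i|\leq C\delta+Ct/M$, by \eqref{local}. We fix $M$ so large that both bounds are at most $t/4$.

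Let $P$ be the nearest point projection of $\R$ onto $[k_2+t/4,k_1-t/4]$, and let $T=P(w)-P(0)$. Then $T$ is Lipschitz and vanishes on $\partial\Omega$. It equals a constant $a_i$ on $D^i_\delta\cup(D^i_0\setminus\Sigma)$, with $a_1-a_2=t/2$. By \eqref{EL} and Lemma~\ref{lem_flux}, and since $\mu(D^i_0)=0$,
\begin{equation}\label{zero1}
\int_\Omega(\sigma_\delta-\sigma_0)\cdot\nabla T\,dx=\int T\,d\mu=\sum_{i=1}^2\int_{D^i_0}(T-a_i)\,d\mu\leq t\,|\mu|(\Sigma).
\end{equation}
By \eqref{mono} the integrand on the left is nonnegative and, since $\nabla u_0$ is bounded, at least $c|\nabla T|^p-C$.

Let $r=M\delta$, and take a maximal family of $n\geq1$ disjoint sets $B_{4r}(x_j)$ with $x_j\in\Sigma$. The sets $B_{8r}(x_j)$ cover $\Sigma$, so $|\mu|(\Sigma)\leq Cn\delta^{N-1}$. By \eqref{poincare}, the mean of $|\nabla T|$ on each $B_{4r}(x_j)$ is at least $ct/\delta$. Hence \eqref{zero1} gives
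$$
n\delta^N\big(c(t/\delta)^p-C\big)\leq Cn\delta^N\,(t/\delta).
$$
Since $p>1$, it follows that $t/\delta\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\RR_0=0$, the gradient is bounded by Lemma~\ref{lem_zero} and \eqref{lip}. Let $\RR_0\neq0$.

Assume first that $\II=\infty$. Then $\CC_\delta\to\infty$ by Lemma~\ref{lem_cap}, and $t_\delta\to0$ by \eqref{energy}. Proposition~\ref{prop_balance} gives
$$
\Big(\frac{|t_\delta|}\delta\Big)^{p-1}\sim\frac{|\RR_0|}{\delta^{p-1}\CC_\delta}.
$$
By Lemma~\ref{lem_cap}, this is bounded if $\HH(Z)>0$ and tends to infinity otherwise. In both cases the assertion follows from \eqref{lip}.

If $\II<\infty$, then $\CC_\delta$ is bounded, so $\HH(Z)=0$ by Lemma~\ref{lem_cap}. By Lemma~\ref{lem_conv}, $t_\delta\to\hat t$. If $\hat t$ were zero, Proposition~\ref{prop_balance} would give $\RR_0=0$. Hence $\hat t\neq0$, and \eqref{main} follows from \eqref{lip}.
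\end{proof}

\begin{remark}
The symmetric example of \cite[Proposition 1.4]{DYZ} extends to nonsmooth norms. Let $H$ and $\Omega$ be symmetric with respect to $\{x_N=0\}$, let $D^2_0$ be the mirror image of $D^1_0\subset\{x_N\geq0\}$, and let $\varphi=x_N$ on $\partial\Omega$. By uniqueness $u_0$ is odd in $x_N$, so $\UU_0=0$. By comparison $u_0\geq0$ in $\Omega^+=\Omega\cap\{x_N>0\}$, and hence $\mu=\mu_+\geq0$ there. If $\RR_0$ were zero, $u_0$ would be a solution in all of $\Omega^+$, and so equal to $x_N$. This is impossible because $u_0=0$ on $D^1_0$. Thus $\RR_0>0$, and all the rates in example (b) are attained.
\end{remark}

\section{Proof of Theorem \ref{thm_cap}}\label{sec_cap}

Fix $\varepsilon\in(0,1/2)$. Suppose that $z\in Z$, $0<r\leq R$, $H_0(e)=1$, and
\begin{equation}\label{aligned}
\begin{aligned}
\partial_ed^1_0&\geq1-\varepsilon&&\text{a.e.\ in }B_r(z)\setminus D^1_0,\\
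\partial_ed^2_0&\leq-(1-\varepsilon)&&\text{a.e.\ in }B_r(z)\setminus D^2_0 .
\end{aligned}
\end{equation}
Let $\delta$ be small and $x\in B_{r/10}(z)\cap\Omega_\delta$. When we move from $x$ in the direction $-e$, the distance $d^2_\delta$ increases, and we reach $D^1_\delta$ after a length at most $d^1_\delta(x)/(1-\varepsilon)\leq r/4$. In the same way we reach $D^2_\delta$ in the direction $e$. So $x$ lies on a \emph{gap segment}, that is, an open segment in $\Omega_\delta$, parallel to $e$, which joins the two inclusions. Its length $h(x)$ satisfies
\begin{equation}\label{length}
(1-\varepsilon)\,h(x)\leq\rho_\delta(x)\leq h(x).
\end{equation}
Let $v$ be a minimizer for $\CC_\delta$. On almost every gap segment $S$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int_SH(\nabla v)^p\geq\int_S|\partial_ev|^p\geq h^{1-p}=\int_Sh^{-p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_cap}\,(i)]
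Let $d^i_0$ be differentiable at $x\notin D^i_0$, with $x$ close to $Z$, and let $z'$ be a nearest point of $D^i_0$. Then $H(\nabla d^i_0(x))=1$, and the maximum over $D^i_0$ of $y\mapsto d^i_0(x+y-z')$ is attained at $z'$. Hence $\nabla d^i_0(x)=\nu(z')/H(\nu(z'))$, where $\nu$ is the outward normal to $D^i_0$. The two normals are continuous, and they are opposite at each $z\in Z$. So \eqref{aligned} holds for small $r$, if we choose $e$ with $H_0(e)=1$ and $e\cdot\nu=H(\nu)$ for the normal $\nu$ to $D^1_0$ at $z$.

Cover $Z$ by finitely many of the corresponding sets $B_{r/10}(z)$. Take Lipschitz functions $\eta_j\geq0$ supported in them, with $\sum_j\eta_j\leq1$ everywhere and $\sum_j\eta_j=1$ near $Z$. On a gap segment, $\eta_j$ oscillates by at most $C_\varepsilon h$. By \eqref{jensen}, \eqref{length} and Fubini's theorem,
$$
\int_\Omega\eta_jH(\nabla v)^p\,dx\geq(1-\varepsilon)^p\int_{\Omega_\delta}\eta_j\,\rho_\delta^{-p}\,dx-C_\varepsilon\int_{\Omega_\delta}\rho_\delta^{1-p}\,dx .
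$$
Let $X_\delta=\int_{\Omega_\delta}\rho_\delta^{-p}dx$. Summing over $j$, and using H\"older's inequality and \eqref{cap_bounds}, we obtain
$$
(1-\varepsilon)^pX_\delta-C_\varepsilon\big(1+X_\delta^{1-1/p}\big)\leq\CC_\delta\leq X_\delta .
$$
Since $X_\delta\to\infty$ and $\varepsilon$ is arbitrary, the assertion follows.
\end{proof}

For Wulff shapes, \eqref{aligned} may fail on the relative boundary of $Z$. Convexity shows that this part of the neck is negligible.

\begin{proof}[Proof of Theorem \ref{thm_cap}\,(ii)]
We consider the lines $\ell$ parallel to $\hat P$, with the measure $d\ell$ for which $dx$ is the product of $d\ell$ and of the length along $\ell$. If $\ell$ meets both $D^1_0$ and $D^2_0$, let $h_0(\ell)$ be the distance between the two chords. Otherwise let $h_0(\ell)=\infty$. In the first case the line $\ell+y^1_\delta$ meets $D^1_\delta$ and $D^2_\delta$ in chords at distance $\delta+h_0(\ell)$.

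The line $\ell$ meets $D^1_0\cap(D^2_0-s\hat P)$ in a length at most $(s-h_0)_+$, and equality holds if both chords have length at least $s$. We shall combine this with the identity
\begin{equation}\label{beta}
(\delta+h_0)^{1-p}=p(p-1)\int_0^\infty\frac{(s-h_0)_+}{(\delta+s)^{p+1}}\,ds .
\end{equation}

\emph{Lower bound.} If $h_0\leq R$, the segment between the two chords lies in $\Omega$. The values $s>R$ give a bounded contribution to $\JJ(\delta)$. Thus \eqref{beta} and \eqref{jensen} yield
\begin{equation}\label{lower}
\JJ(\delta)\leq C+\int_{\{h_0\leq R\}}(\delta+h_0)^{1-p}\,d\ell\leq C+\CC_\delta .
\end{equation}

\emph{Upper bound.} The set $Z$ is convex and contains the origin. Let $Z'=(1-\varepsilon)Z\subset Z$. For $z=(1-\varepsilon)z'$ with $z'\in Z$ we have
$$
z+R_1\hat P=(1-\varepsilon)(z'+R_1\hat P)+\varepsilon R_1\hat P ,
$$
and the vectors $z+R_1\hat P$, $z'+R_1\hat P$, $R_1\hat P$ all have norm $R_1$. Any $\xi\in\partial H_0(z+R_1\hat P)$ satisfies $H(\xi)\leq1$ and $\xi\cdot(z+R_1\hat P)=R_1$, and therefore $\xi\cdot\hat P=1$. Similarly $\xi\cdot\hat P=-1$ for $\xi\in\partial H_0(z-R_2\hat P)$. Since $\partial H_0$ is upper semicontinuous and $Z'$ is compact, there is $r=r(\varepsilon)\in(0,R]$ such that
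\begin{equation}\label{inside}
\partial_{\hat P}H_0(\cdot+R_1\hat P)\geq1-\varepsilon,\qquad\partial_{\hat P}H_0(\cdot-R_2\hat P)\leq-(1-\varepsilon)
\end{equation}
a.e.\ within distance $r$ of $Z'$. In particular \eqref{aligned} holds with $e=\hat P$ at all points of $Z'$.

Let $O=\{\dist(\cdot,Z')<r/10\}$. Since \eqref{inside} also holds inside the inclusions, the line through a point of $O\cap\Omega_\delta$ continues in each inclusion for a length at least $r/4$. Let $\Pi$ be the set of lines which meet both $D^1_0$ and $D^2_0$ in chords of length at least $r/4$. For $s\leq r/4$ we have $\int_\Pi(s-h_0)_+\,d\ell\leq\VV(s)$. So \eqref{length} and \eqref{beta} give
\begin{equation}\label{inO}
(1-\varepsilon)^p\int_{O\cap\Omega_\delta}\rho_\delta^{-p}\,dx\leq\int_\Pi(\delta+h_0)^{1-p}\,d\ell\leq\JJ(\delta)+C_\varepsilon .
\end{equation}

The function $\rho_0$ is convex. The sets $K_s=\{\rho_0\leq s\}$ are thus compact and convex, contain the origin, and decrease to $Z$. For $s$ small, depending on $\varepsilon$, we have $(1-\varepsilon)K_s\subset K_s\cap O$, and so $|K_s\setminus O|\leq N\varepsilon|K_s|$. By the layer-cake formula, \eqref{rho} and \eqref{cap_bounds},
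\begin{equation}\label{outO}
\int_{\Omega\setminus O}\rho_\delta^{-p}\,dx\leq C\varepsilon\int_\Omega(\delta+\rho_0)^{-p}\,dx+C_\varepsilon\leq C\varepsilon\,\CC_\delta+C_\varepsilon ,
\end{equation}
with $C$ independent of $\varepsilon$. From \eqref{cap_bounds}, \eqref{lower}, \eqref{inO} and \eqref{outO} we obtain, for small $\varepsilon$ and then small $\delta$,
$$
\JJ(\delta)-C\leq\CC_\delta\leq(1+C\varepsilon)\JJ(\delta)+C_\varepsilon .
$$
Hence $\CC_\delta\to\infty$ if and only if $\JJ(\delta)\to\infty$, and in this case $\CC_\delta\sim\JJ(\delta)$. We conclude by Lemma~\ref{lem_cap} and monotone convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem~\ref{thm_cap}, $\II=\infty$ exactly when $p\geq m$. Computing the integral $\JJ(\delta)$, we find
$$
\CC_\delta\sim\frac{\beta\,\Gamma(p-m)}{\Gamma(p-1)}\,\delta^{m-p}\quad\text{if }p>m,\qquad\CC_\delta\sim\frac{\beta}{\Gamma(p-1)}\,|\ln\delta|\quad\text{if }p=m,
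$$
while $\CC_\delta$ is bounded if $p<m$. Since $m>1$, in all cases $\delta^{p-1}\CC_\delta\to0$. Thus $\HH(Z)=0$ by Lemma~\ref{lem_cap}, and Theorem~\ref{thm_main} applies.
\end{proof}

It remains to check the examples in the Introduction. In (a) and (b) the contact set is a point, and $\VV(s)=\int(s-h_0)_+\,d\ell$ for small $s$. We parametrize the lines by $x'\in\nu^\perp$ in (a), so that $d\ell=H(\nu)\,dx'$, and by $x'\in e_N^\perp$ in (b), so that $d\ell=dx'$. As $x'\to0$ we have, respectively,
$$
h_0\sim\frac{R_1+R_2}{2R_1R_2}\,\mathcal Qx'\cdot x'\qquad\text{and}\qquad h_0\sim\frac{R_1^{1-q}+R_2^{1-q}}q\,\|x'\|_{\ell^q}^q .
$$
The values of $m$ and $\beta$ now follow from the formula
$$
\int_{\R^{N-1}}\big(s-\|x'\|_{\ell^q}^q\big)_+\,dx'=\big(2\,\Gamma(1+1/q)\big)^{N-1}\frac{s^m}{\Gamma(m+1)},\qquad m=1+\frac{N-1}q,
$$
and a linear change of variables. In (c) the overlap is a box. Its first $m$ sides have length $s$, and the lengths of the others tend to the factors in the product.

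\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang, M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. 332 (2005), 277--286.

\bibitem{BASL} I. Babu\v{s}ka, B. Andersson, P. J. Smith, K. Levin, \emph{Damage analysis of fiber composites. I. Statistical analysis on fiber scale}, Comput. Methods Appl. Mech. Engrg. 172 (1999), 27--77.

\bibitem{BLY} E. S. Bao, Y. Y. Li, B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, European Mathematical Society, Z\"urich, 2011.

\bibitem{CMS} E. Cabezas-Rivas, S. Moll, M. Solera, \emph{Characterization of the subdifferential and minimizers for the anisotropic $p$-capacity}, Adv. Calc. Var. 18 (2025).

\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

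\bibitem{CS1} G. Ciraolo, A. Sciammetta, \emph{Gradient estimates for the perfect conductivity problem in anisotropic media}, J. Math. Pures Appl. 127 (2019), 268--298.

\bibitem{CS2} G. Ciraolo, A. Sciammetta, \emph{Stress concentration for closely located inclusions in nonlinear perfect conductivity problems}, J. Differential Equations 266 (2019), 6149--6178.

\bibitem{DX} H. Dong, L. Xu, \emph{Gradient estimates for the $p$-Laplacian perfect conductivity problem with partially flat and $C^{1,\gamma}$ inclusions}, arXiv:2601.09435.

\bibitem{DYZ} H. Dong, Z. Yang, H. Zhu, \emph{Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian}, Math. Ann. 390 (2024), 5005--5051.

\bibitem{ET} I. Ekeland, R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, Amsterdam, 1976.

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, River Edge, 2003.

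\bibitem{GN} Y. Gorb, A. Novikov, \emph{Blow-up of solutions to a $p$-Laplace equation}, Multiscale Model. Simul. 10 (2012), 727--743.

\bibitem{Ke} J. B. Keller, \emph{Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders}, J. Appl. Phys. 34 (1963), 991--993.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{LLZ} H. Li, P. Li, P. Zhang, \emph{Sharp gradient asymptotics and peak selection for the Finsler $p$-Laplacian}, arXiv:2612.42697.

\bibitem{LV} Y. Y. Li, M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{SW} M. Sherman, B. Weinkove, \emph{The perfect conductivity problem with arbitrary vanishing orders and non-trivial topology}, arXiv:2301.03682.

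\bibitem{Zi} W. P. Ziemer, \emph{Boundary regularity for quasiminima}, Arch. Ration. Mech. Anal. 92 (1986), 371--382.

\end{thebibliography}

\end{document}
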